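\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cd}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[The optimal rate of curvature pinching]{The optimal rate of curvature pinching in mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate, including the leading constant, in the convexity and cylindrical estimates for compact, immersed, mean convex solutions of mean curvature flow. If $\Lambda$ is the convex cone generated by the curvatures of the cylinders which the initial pinching allows, then
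\[
A+\frac{1+o(1)}{\log(tH^2)}\,H\,\mathrm I\in\Lambda\quad\text{as}\quad tH^2\to\infty\,.
\]
In particular, $\kappa_1\geq-(1+o(1))H/\log(tH^2)$, an analogue of the Hamilton--Ivey estimate. A neckpinch shows that the constant $1$ is best possible whenever the pinching allows a neck, and that the $o(1)$ cannot in general be omitted. The proof is based on a weighted monotonicity formula and needs neither embeddedness nor a gradient estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study smooth families $X:M^n\times[0,T)\to\R^{n+1}$, $n\geq2$, of immersions of a compact manifold which satisfy
\begin{equation}\label{eq:MCF}\tag{MCF}
\pd_tX=-H\nu\,.
\end{equation}
Here $\nu$ is a unit normal field and $H$ is the trace of the Weingarten tensor $A=\cd\nu$, whose eigenvalues are $\kappa_1\leq\dots\leq\kappa_n$. With $\cd_t$ the covariant time derivative,
\begin{equation}\label{eq:evolve}
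(\cd_t-\Delta)A=|A|^2A\,,\quad(\pd_t-\Delta)H=|A|^2H\,,\quad\pd_t\,d\mu=-H^2d\mu\,.
\end{equation}

Following Langford \cite{La17}, we call an open, convex, $O(n)$-invariant cone $\Gamma$ of symmetric $n\times n$ matrices a \emph{pinching condition}. We always assume that the trace is positive on $\Gamma$. The closure of a pinching condition is preserved by the flow \cite{Ha86}. A positive multiple of a non-zero orthogonal projection is called \emph{cylindrical}. Let $m$ be the largest nullity of a cylindrical point of $\Gamma$. The closed convex hull of the cylindrical points of $\Gamma$ is then
\[
\Lambda=\Big\{W:0\leq W\leq\frac{\tr W}{n-m}\,\mathrm I\Big\}\,,
\]
since the extreme points of $\Lambda\cap\{\tr=1\}$ are exactly its cylindrical points of nullity $m$. For instance, strict $(m+1)$-convexity gives this value of $m$, and strict mean convexity gives $m=n-1$.

\subsection{The rate of pinching}

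The main theorem of \cite{La17} asserts that
\begin{equation}\label{eq:old}
\dist(A,\Lambda)\leq\varepsilon H+C_\varepsilon\quad\text{for every}\quad\varepsilon>0
\end{equation}
along any compact solution whose curvature starts in $\Gamma$. This contains the convexity and cylindrical estimates of Huisken and Sinestrari \cite{HS99,HS09}; see \cite{Wh03,HK17} for the embedded case. The estimate has since been localized by Langford \cite{La23} and by Cheng \cite{Ch26}, whose version is scale invariant and requires only integral bounds for $H$. Lee, Naff and Zhu \cite{LNZ25} proved a convexity estimate for non-compact ancient solutions.

These results do not say how $C_\varepsilon$ depends on $\varepsilon$, that is, how fast $A/H$ approaches $\Lambda$. When $m=0$ the rate is a power of $H$ \cite{Hu84}, so \emph{we assume from now on that $m\geq1$}. In this case precise information is available near particular singularities. The asymptotics of cylindrical singularities were found by Angenent and Vel\'azquez \cite{AV97} and Sun and Xue \cite{SX22}, and Daniels-Holgate, Hershkovits and Sz\'ekelyhidi \cite{DHS26} derive a sharp lower bound for $A/H$ near a non-degenerate one. We are not aware of a sharp rate which holds at all points of high curvature of an arbitrary mean convex solution. Our main result provides one. It has the same form as the Hamilton--Ivey estimate for three dimensional Ricci flow \cite{Iv93,Ha99}.

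\begin{thm}[Logarithmic pinching]\label{thm:main}
Let $\Gamma$ and $\Gamma_0$ be pinching conditions with $\overline\Gamma_0\setminus\{0\}\subset\Gamma$, and let $\delta>0$. There is a constant $C=C(n,\Gamma,\Gamma_0,\delta)$ for which the following holds. Let $X:M^n\times[0,T)\to\R^{n+1}$ be a compact solution of \eqref{eq:MCF} such that, at time $0$,
\begin{enumerate}
\item $\mu_0(X^{-1}(B_r))\leq Dr^n$ for every ball $B_r\subset\R^{n+1}$, and
\item $A\in\overline\Gamma_0$ everywhere.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
A+\frac{1+\delta}{\log(tH^2)}\,H\,\mathrm I\in\Lambda
\end{equation}
wherever $\log(tH^2)\geq C\log(2+D)$. In particular, at such points,
\begin{equation}\label{eq:three}
\begin{gathered}
\kappa_1\geq-\frac{(1+\delta)H}{\log(tH^2)}\,,\qquad
\kappa_n\leq\frac{H}{n-m}\Big(1+\frac{(1+\delta)m}{\log(tH^2)}\Big)\,,\\
\dist(A,\Lambda)\leq\frac{(1+\delta)\sqrt m\,H}{\log(tH^2)}\,.
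\end{gathered}
\end{equation}
\end{thm}

Every compact immersion satisfies (1) for some $D$. Under the hypotheses of \cite[Theorem 1.1]{La17}, we obtain an explicit constant in \eqref{eq:old}.

\begin{cor}\label{cor:constant}
Let $X$ be a compact solution of \eqref{eq:MCF} satisfying $\mu_0(M)\leq(2R)^n|S^n|$ and, at time $0$, $H\leq\Theta R^{-1}$ and $A\in\overline\Gamma_0$. Then, for all positive $\varepsilon$ and $\delta$,
\[
\dist(A,\Lambda)\leq\varepsilon H+C(n,\Gamma,\Gamma_0,\Theta,\delta)\exp\Big(\frac{(1+\delta)\sqrt m}{2\varepsilon}\Big)R^{-1}.
\]
\end{cor}
\begin{proof}
Scale so that $R=1$. By the monotonicity formula for hypersurfaces of bounded mean curvature, (1) holds with $D=D(n,\Theta)$. Since $|A|\leq LH$ for some $L=L(\Gamma_0)$, \eqref{eq:evolve} gives $H\leq2\Theta$ for $t\leq(2L\Theta)^{-2}$. At later times, either \eqref{eq:three} gives $\dist(A,\Lambda)\leq\varepsilon H$, or $H\leq C\exp((1+\delta)\sqrt m/2\varepsilon)$. It remains to note that $\dist(A,\Lambda)\leq LH$.
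\end{proof}

\subsection{Optimality}

The constants above are attained for every pinching condition.

\begin{thm}\label{thm:sharp}
For every pinching condition $\Gamma$ with $m\geq1$ there are a compact, embedded solution $X:M^n\times[0,T)\to\R^{n+1}$ of \eqref{eq:MCF} with $A\in\Gamma$ and a point $x_0\in M^n$ such that $H(x_0,t)\to\infty$ as $t\to T$ and, at $x_0$,
\[
\kappa_1=\dots=\kappa_m=-uH\,,\qquad\kappa_{m+1}=\dots=\kappa_n=\frac{1+mu}{n-m}H\,,
\]
where, for $t$ near $T$ and some constant $C$,
\[
0<\frac1u\leq\log H^2+(n-m-2)\log\log H^2+C\,.
\]
\end{thm}

Thus $1+\delta$ cannot be replaced by a number less than $1$ in \eqref{eq:main}, in any inequality of \eqref{eq:three}, or in Corollary \ref{cor:constant}. For $m=n-1$, \eqref{eq:main} fails even with $\delta=0$. We do not identify the optimal second order term, and we do not know whether the dependence on $D$ is necessary.

Let us describe the proof of Theorem \ref{thm:main}. Let $f$ measure how far $A/H$ is from $\Lambda$. We show that a weighted integral of $e^{-\beta/f}$ is monotone for small $\beta>0$. As in \cite{Hu84,La17}, a Poincar\'e inequality derived from Simons' identity converts gradient terms into decay, and, as in \cite{Hu90,LNZ25}, the weight is of Gaussian type. There are two further ingredients. The Poincar\'e inequality is proved \emph{at} the cylindrical points, and with a sharp constant (Proposition \ref{prop:Poincare}). The weight is Gaussian only in the flat directions of $A$ (Lemma \ref{lem:kernel}), which allows us to treat products of $\R^{n-1}$ with arbitrary locally convex curves in the same way as round cylinders. The estimate \eqref{eq:old} is not used.

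\section{Preliminaries}\label{sec:prelims}

In this section and the next, $X$ is as in Theorem \ref{thm:main}, $k:=n-m$ and $0<\delta<\frac1{100n}$. Constants depend only on $n$, $\Gamma$, $\Gamma_0$, $\delta$ and the auxiliary parameters introduced so far. Components are taken in a principal frame.

\subsection{The normalized curvature}

By the strong maximum principle, $H>0$ for $t>0$. Set
\[
B:=A/H\,,\qquad Y:=\cd\log H\,,\qquad\Box:=\cd_t-\Delta-2\cd_Y\,.
\]
The tensor $B$ has eigenvalues $b_1\leq\dots\leq b_n$ and takes values in the compact set $\overline\Gamma_0\cap\{\tr=1\}$. The cylindrical points of this set have rank at least $k$. Fix $L\geq1$ with $|B|\leq L$. By \eqref{eq:evolve},
\begin{equation}\label{eq:box}
\Box B=0\,,\qquad\Box\log H=|A|^2-|Y|^2\,,\qquad\Box H^{-1}=-|A|^2H^{-1}.
\end{equation}
The Codazzi identity says that $\cd_lB_{ij}+Y_lB_{ij}$ is totally symmetric. Hence
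\begin{equation}\label{eq:Codazzi}
\Div B=Y-BY\,,\qquad b_iY_j=\cd_iB_{ij}-\cd_jB_{ii}\quad(i\neq j)\,.
\end{equation}
Define
\[
E:=|B|^2B-B^2\,,\qquad\omega:=|B|^{-2}\leq n\,,\qquad\Pi:=\mathrm I-\omega B\,.
\]
The tensor $E$ vanishes exactly when $B$ is cylindrical. In that case $\omega$ is the rank of $B$ and $\Pi$ is the projection onto its kernel. In general,
\begin{equation}\label{eq:Pi}
\Pi B=\omega E\,,\quad\Pi^2=\Pi-\omega^2E\,,\quad|(\omega-1)Y|+|\Pi Y|\leq C|\cd B|\,.
\end{equation}
The inequality follows from \eqref{eq:Codazzi} because $1-|B|^2=\sum_{i\neq j}b_ib_j$.

\subsection{The pinching function}

Fix an integer $p\geq6$ so large that
\begin{equation}\label{eq:p}
(1+\delta)^{-p}\leq\frac\delta{4n}\,,\qquad n^{-\frac1p}\Big(1-\frac\delta2\Big)^{1+\frac1p}\geq1-\delta\,.
\end{equation}
Set $u(b):=(-b)_+$. Set $v(b):=(kb-1)_+/((1+\delta)m)$ if $k\geq2$, and $v:=0$ if $k=1$. Write $u_i=u(b_i)$, $v_i=v(b_i)$ and
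\[
f:=\Big(\sum_i(u_i^p+v_i^p)\Big)^{1/p}.
\]
Then $f$ is bounded and vanishes when $B$ is cylindrical. The condition $B+\varepsilon\mathrm I\in\Lambda$ means that $b_1\geq-\varepsilon$ and $kb_n\leq1+m\varepsilon$, and for $k=1$ the first inequality implies the second. Therefore
\begin{equation}\label{eq:gauge}
B+\varepsilon\mathrm I\in\Lambda\quad\text{for all}\quad\varepsilon\geq(1+\delta)f\,.
\end{equation}

We work on the set $\{f>0\}$. Let $d_{ij}$ be the divided difference at $(b_i,b_j)$ of the non-decreasing function $p^{-1}f^{1-p}(u^p+v^p)'$, with $f$ held fixed. If $b_i=b_j$, this means the derivative. Put
\begin{gather*}
\cD:=\sum_{l,i,j}d_{ij}(\cd_lB_{ij})^2\,,\qquad\cN:=\frac\cD f+\sum_{l,i,j}\frac{(\cd_lB_{ij})^2}{(b_i+2f)(b_j+2f)}\,,\\
\xi_i:=(u_i/f)^{p-1}\,,\qquad U:=\diag\big((u_i/f)^{p+1}\big)\,,\qquad\tau:=\tr U\leq1\,.
\end{gather*}
The derivative of a matrix function of $B$ is given by the corresponding divided differences. Hence $\Box f^p=-pf^{p-1}\cD$; that is,
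\begin{equation}\label{eq:boxf}
\Box f=-\cD+(p-1)|\cd f|^2/f\,.
\end{equation}
On $[b_1,b_n]$ we have $u,v\leq f$. So $d_{ij}\leq C/f$, and the divided differences of $(u/f)^q$ and $(v/f)^q$, $q\in\{p,p+1\}$, are at most $Cd_{ij}$ in absolute value. Also $\xi_i^2+(v_i/f)^{2p-2}\leq Cfd_{ii}$. It follows that
\begin{equation}\label{eq:gradients}
\begin{gathered}
|\cd f|^2\leq Cf\cD\,,\qquad\sum_i\xi_i|\cd B_{ii}|\leq Cf\sqrt\cN\,,\\
|\cd B|^2+|\cd U|^2+\big|\cd\diag\big((v_i/f)^p\big)\big|^2+\sum_j\frac{(\Div B)_j^2}{b_j+2f}\leq C\cN\,.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:D}
We have $\sum_i\xi_iY_i^2\leq C\cD$ and
\begin{equation}\label{eq:Dlower}
\frac2{f^2}\sum_i\xi_iY_i^2+2\tau|Y|^2\leq\frac\cD{f^2}+C\cN+C\sqrt\cN\,|Y|\,.
\end{equation}
Moreover, $|Y|^2\leq C(\cD/f^2+\cN)$.
\end{lem}
\begin{proof}
If $b_i<0\leq b_j$, then $d_{ij}\geq\xi_i/(b_j+u_i)$. If $b_i$ and $b_j$ are both negative, convexity gives $d_{ij}\geq\max\{\xi_i,\xi_j\}/f$. Thus
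\[
\cD\geq2\sum_i\xi_i\sum_{l,j}\frac{(\cd_lB_{ij})^2}{(b_j)_++2f}\,,\qquad\text{where}\quad\sum_j\big((b_j)_++2f\big)\leq1+3nf\,.
\]
Fix $i$ with $u_i>0$. By \eqref{eq:Codazzi} and the Cauchy--Schwarz inequality, the terms of the inner sum with $l=j$ add up to at least $(1+u_i)^2Y_i^2/(1+3nf)$. This proves the first claim. The terms with $l=i\neq j$ add up to at least $\sum_{j\neq i}(\cd_jB_{ii}-u_iY_j)^2/(1+3nf)$. Hence
\[
(1+3nf)\cD\geq2\sum_i\xi_i\big(Y_i^2+u_i^2|Y|^2-2u_i|\cd B_{ii}||Y|\big)\,.
\]
Dividing by $f^2$ and using \eqref{eq:gradients} gives \eqref{eq:Dlower}.

If $k=1$, then $\tau\geq n^{-1/p}$ and the last claim follows from \eqref{eq:Dlower}. If $k\geq2$, then, by compactness, two eigenvalues of $B$ are bounded away from zero, and \eqref{eq:Codazzi} gives $|Y|\leq C|\cd B|$.
\end{proof}

The next lemma supplies an arbitrarily large multiple of $\cN$, at a cost which is only logarithmic in $f$.

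\begin{lem}\label{lem:G}
Given $\beta\in(0,1)$, $K\geq1$ and $\varepsilon_0>0$, there is a constant $K'$ such that
\[
G:=-\frac{(1+\delta)\beta}f+K'\log f-4K\log\det(B+2f\mathrm I)
\]
satisfies $-(1+2\delta)\beta/f-C\leq G\leq C$ and
\[
\Box G\leq-(1+\delta)\beta\frac\cD{f^2}-K\cN+\varepsilon_0|\cd G|^2\,.
\]
\end{lem}
\begin{proof}
Let $\Upsilon(f)$ be the sum of the first two terms of $G$. Then $f\Upsilon'\geq K'$ and $-f\Upsilon''\leq2\Upsilon'$, so \eqref{eq:boxf} gives
\[
\Box\Upsilon\leq-(1+\delta)\beta\frac\cD{f^2}-K'\frac\cD f+\frac{p+1}{K'}|\cd\Upsilon|^2\,.
\]
Let $J:=B+2f\mathrm I\geq f\mathrm I$ and $h:=-\log\det J$. By \eqref{eq:boxf} and \eqref{eq:gradients}, $|\cd h|^2\leq C\cN$ and
\[
\Box h=-2\tr(J^{-1})\Box f-|J^{-\frac12}(\cd J)J^{-\frac12}|^2\leq C\frac\cD f-\frac12\cN\,.
\]
Since $|\cd\Upsilon|^2\leq2|\cd G|^2+CK^2\cN$, the differential inequality holds for large $K'$. The bounds for $G$ hold once $K'\geq4nK$.
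\end{proof}

\subsection{Poincar\'e inequalities}

Fix $X_0\in\R^{n+1}$ and $t_*>0$, and set $s:=t_*-t>0$ and $\varrho:=|X-X_0|^2/s$. Let $\psi$ be the sum of $G$ and a smooth function, and define
\[
d\hat\mu:=He^\psi d\mu\,,\quad Z:=\cd\psi\,,\quad\cE:=\frac\cD{f^2}+H^2+|Y|^2+|Z|^2+\frac{1+\varrho}s\,.
\]
We extend $e^G$ by zero to $\{f=0\}$. It vanishes there faster than any power of $f$, while all other quantities below grow at most like a power of $1/f$. So we may integrate by parts freely:
\begin{equation}\label{eq:parts}
\int\big(\Div W+W\cdot(Y+Z)\big)\,d\hat\mu=0
\end{equation}
for the vector fields $W$ that occur. From \eqref{eq:evolve} and \eqref{eq:parts} we obtain
\begin{equation}\label{eq:ddt}
\frac d{dt}\int d\hat\mu=\int\big(\Box\psi+|A|^2-H^2-|Z|^2\big)\,d\hat\mu\,.
\end{equation}

We write $\mathcal A\preceq\mathcal B$ if, for every $\varepsilon>0$, there is a constant $C_\varepsilon$ such that
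\[
\int(\mathcal A-\mathcal B)\,d\hat\mu\leq\int(\varepsilon\cE+C_\varepsilon\cN)\,d\hat\mu\,.
\]
The constant must be independent of the solution, of $t$, $t_*$ and $X_0$, and \emph{of the choice of $\psi$}. In particular, it does not depend on $K$, $K'$ or $\varepsilon_0$. For example, $\cN\preceq0$ and $\sqrt{\cN\cE}\preceq0$.

\begin{prop}\label{prop:Poincare}
The following hold.
\begin{enumerate}
\item[(i)] $|E|^2H^2\preceq0$. Consequently, $|E|H\sqrt\cE\preceq0$, and $h(B)H^2\preceq0$ for every fixed continuous function $h$ which vanishes at the cylindrical points of $\overline\Gamma_0\cap\{\tr=1\}$.
\item[(ii)] $(1-\delta)|A|^2\preceq\tau|A|^2$.
\item[(iii)] $4(1-\delta)|A|^2\preceq\cD/f^2+3|Y|^2+2U(Z,Z)+4|BZ|^2$.
\end{enumerate}
\end{prop}

Part (i) is a variant of the Poincar\'e inequality of \cite[\S2]{La17}. Part (iii) determines the constant in Theorem \ref{thm:main}.

\begin{proof}
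For a symmetric tensor $S$, put $W:=SY-\inner SBY-\inner S{\cd B}$, so that $HW=S\cd H-\inner S{\cd A}$. Simons' identity reads $\cd^2H-\Delta A=H^3E$. Hence \eqref{eq:parts} yields
\begin{equation}\label{eq:Simons}
\int H^2\inner SE\,d\hat\mu=\int\big(\inner{\cd S}{\cd B}+\inner{\cd_YS}B-\Div S\cdot Y-W\cdot Z\big)\,d\hat\mu\,.
\end{equation}

(i) Take $S=E$. Then $|\cd S|\leq C|\cd B|$. Since $(S_{jj}-\inner SB)Y_j=\sum_{i\neq j}(S_{jj}-S_{ii})b_iY_j$, \eqref{eq:Codazzi} gives $|W|\leq C|\cd B|$. This proves the first claim. The others follow from Young's inequality and from the bound $h\leq\varepsilon+C_\varepsilon|E|^2$, which holds by compactness.

(ii) Put $\theta_i:=(v_i/f)^p$ and $\theta:=\sum_i\theta_i$. By H\"older's inequality, $\tau\geq n^{-1/p}(1-\theta)^{1+1/p}$, so $\tau\geq1-\delta$ where $\theta\leq\delta/2$. It therefore suffices to prove that $H^2\mathbf 1_{\{\theta>\delta/2\}}\preceq0$.

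Suppose that $\theta>\delta/2$ and that $|E|$ is sufficiently small. Then $B$ is close to a cylindrical point, whose rank is $k$ because $b_n>1/k$. So $b_{m+1}\geq1/2k$. Moreover,
\[
kb_{m+1}-1\leq-(b_1+\dots+b_m)\leq mf\,.
\]
By \eqref{eq:p}, this gives $\theta_{m+1}\leq\delta/4n$, whereas $\theta_n\geq\delta/2n$. Since $b_ib_j\geq-Cf$ for all $i,j$, we conclude that, at every point,
\[
H^2\mathbf 1_{\{\theta>\delta/2\}}\leq C\sum_{i,j}\kappa_i\kappa_j(\theta_i-\theta_j)^2+C'(f+|E|^2)H^2\,.
\]
The last term is $\preceq0$ by (i). For $S=\diag(\theta_i)$, the Ricci identity and the Gauss equation give
\[
\frac12\sum_{i,j}\kappa_i\kappa_j(\theta_i-\theta_j)^2=\sum_{l,i,j}S_{ij}(\cd_l\cd_i-\cd_i\cd_l)S_{lj}\,.
\]
After integrating by parts, the right hand side is bounded by $C|\cd S|(|\cd S|+|Y|+|Z|)$, which is $\preceq0$ by \eqref{eq:gradients}.

(iii) Take $S=\diag(\lambda_i)$ with $\lambda_i:=u_i^p/f^{p+1}=\xi_iu_i/f^2$. Then $SB=-U$ and $-H^2\inner SE\geq\tau|A|^2$. Let $-\lambda_{ij}$ be the divided differences of $u^p/f^{p+1}$, so that
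\[
\cd_lS_{ij}=-\lambda_{ij}\cd_lB_{ij}-(p+1)S_{ij}\cd_l\log f\,.
\]
We have
\begin{equation}\label{eq:lambda}
0\leq\lambda_{ij}\leq\frac{Cd_{ij}}f\,,\qquad\lambda_{ij}\leq\frac C{f(b_j+2f)}\,,\qquad|\lambda_{ij}b_j-\lambda_i|\leq2f\lambda_{ij}\,.
\end{equation}
Indeed, $\lambda_{ij}\leq p/f^2$ always. If $b_j\geq0$, then $\lambda_{ij}(b_j+u_i)=\lambda_i\leq1/f$. If $b_j<0$, then $|b_j|\leq f$ and $\lambda_i\leq u_i\lambda_{ij}$.

By \eqref{eq:gradients} and \eqref{eq:lambda}, $\inner{\cd S}{\cd B}=O(\cN)$, and both $\inner S{\cd B}$ and $\inner{\cd S}B=-\cd\tau-\inner S{\cd B}$ are $O(\sqrt\cN)$. Thus \eqref{eq:Simons} gives
\[
\tau|A|^2\preceq\Div S\cdot Y+S(Y,Z)+\tau Y\cdot Z\,.
\]
Next, Lemma \ref{lem:D} gives $|SY|\leq C\sqrt\cD/f$, so that
\[
\Div S\cdot Y=-\sum_{i,j}\lambda_{ij}\cd_iB_{ij}Y_j+O(\sqrt{\cN\cE})\,.
\]
Substitute $Y_j=b_jY_j+(\Div B)_j$. By the first two bounds in \eqref{eq:lambda}, the part containing $\Div B$ is at most
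\[
C\sum_{i,j}\frac{\sqrt{d_{ij}}\,|\cd_iB_{ij}|}f\cdot\frac{|(\Div B)_j|}{\sqrt{b_j+2f}}\leq C\sqrt{\cN\cE}\,.
\]
In the other part we replace $\lambda_{ij}b_j$ by $\lambda_i$. The error is at most $C\sum d_{ij}|\cd_iB_{ij}||Y|\leq C\sqrt{\cN\cE}$. By the Codazzi identity, what remains is
\[
-\sum_{i,j}\lambda_i\cd_iB_{ij}Y_j=-\inner S{\cd_YB}+\tau|Y|^2-U(Y,Y)\preceq\tau|Y|^2\,.
\]
Using also $Y=BY+\Div B$, we arrive at
\[
\tau|A|^2\preceq\tau|Y|^2+S(Y,Z)+\tau Y\cdot BZ\,.
\]
Finally,
\[
4S(Y,Z)\leq\frac2{f^2}\sum_i\xi_iY_i^2+2U(Z,Z)\,,\qquad4\tau Y\cdot BZ\leq\tau|Y|^2+4|BZ|^2\,.
\]
The claim now follows from \eqref{eq:Dlower} and (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\beta\in(0,\delta]$ with $(3+4L^2)\beta\leq\frac12$. Then
\[
Q:=(1-\beta\delta)\mathrm I-2\beta U-4\beta B^2
\]
satisfies $\frac12\mathrm I\leq Q\leq\mathrm I$ and $|\cd Q^{1/2}|^2\leq C\cN$. Fix also $\gamma:=\beta\delta/(2n(2n+9))$. We first construct the weight.

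\begin{lem}\label{lem:kernel}
There are a smooth function $\psi_0$ and a constant $N$ such that
\begin{gather}
C^{-1}\Big(1+\frac1{\sqrt sH}\Big)^{-N}\leq s^{\frac{n-1}2}e^{\gamma\varrho+\psi_0}\leq C\,,\qquad|\cd\psi_0|^2\leq C(\cE+\cN)\,,\label{eq:psi0}\\
\begin{aligned}
\Box\psi_0+|A|^2-H^2-Q(Z,Z)\preceq{}&\frac{(1+5n\delta)\beta}s-\frac{\gamma\varrho}{4s}\\
&+(2n+9)\gamma\Big(H^2+|Y|^2+\frac1s\Big)\,.
\end{aligned}\label{eq:kernel}
\end{gather}
\end{lem}
\begin{proof}
We may assume that $X_0=0$. Let $\gamma'$ and $\eta$ be small positive constants. Choose a smooth, compactly supported function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,4n/\gamma]$ and $|\varrho\chi'|+|\varrho^2\chi''|\leq\gamma'$. Put
\[
V:=\frac{X^\top}{2s}\,,\quad\sigma:=s\,\Pi(V,V)\,,\quad w:=\sqrt sH\,,\quad g:=\log\frac{w+\eta}{1+\eta w}\,,\quad\zeta:=\frac\eta{w+\eta}
\]
and
\[
\psi_0:=-\chi(\varrho)\sigma-\frac{n-1}2\log s+(\omega-1)g-\gamma\varrho-N\log\Big(1+\frac\eta w\Big)\,.
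\]
The parameters will be chosen in the order $\gamma'$, $N$, $\eta$. Since $\chi\sigma$ and $g$ are bounded, the first part of \eqref{eq:psi0} is clear; the second follows from the derivatives computed below. We write $\cR$ for any term bounded by $C(\sqrt\cN+|E|H)\sqrt\cE+C\cN$. By Proposition \ref{prop:Poincare}(i), $|\cR|\preceq0$.

\emph{Step 1: the Gaussian.} Direct computation gives
\begin{gather*}
\cd X^\top=\mathrm I-\inner X\nu A\,,\qquad\Box X^\top=A^2X^\top-2Y+2\inner X\nu AY\,,\\
\cd\varrho=4V\,,\qquad\Box\varrho=\frac{\varrho-2n}s-8Y\cdot V\,,\qquad|V|^2\leq\frac\varrho{4s}\,.
\end{gather*}
On the support of $\chi$ we have $|X|\leq C\sqrt s$. By \eqref{eq:box} and \eqref{eq:Pi},
\[
|\Pi A|\leq C|E|H\,,\quad|\Pi Y|+|\cd\Pi|\leq C|\cd B|\,,\quad|\Box\Pi|\leq C|\cd B|^2\,.
\]
Since $\tr\Pi=n-\omega$, it follows that, on the support of $\chi$,
\[
\cd\sigma=\Pi V+O(|\cd B|+|E|H)\,,\qquad\Box\sigma=\Pi(V,V)-\frac{n-\omega}{2s}+\cR\,.
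\]
Let $W:=\chi Q^{1/2}\Pi V$. Completing the square gives $-Q(Z,Z)\leq2W\cdot Z+\chi^2|\Pi V|^2$. By \eqref{eq:Pi}, $W\cdot Y=\cR$ and $\chi^2|\Pi V|^2\leq\chi\Pi(V,V)+C|E|/s$. Hence \eqref{eq:parts} gives
\[
-Q(Z,Z)\preceq-2\Div W+\chi\Pi(V,V)+C\frac{|E|}s\,,
\]
where
\[
2\Div W=\frac\chi s\tr(Q^{1/2}\Pi)+8\chi'\,(Q^{1/2}\Pi)(V,V)+\cR\,.
\]
As $\Pi B=\omega E$, for each $i$ either $\Pi_{ii}=O(|E|)$, or $b_i=O(|E|)$ and $\Pi_{ii}=1+O(|E|)$. Applying $1-\sqrt{1-y}\leq(y+y^2)/2$ with $y=\beta\delta+2\beta U_{ii}\leq3\beta$, and recalling that $\tau\leq1$ and $\beta\leq\delta$, we find
\[
\tr(Q^{1/2}\Pi)\geq n-\omega-(1+5n\delta)\beta-C|E|\,.
\]
Apart from terms $\cR$, the terms of $\Box(\chi\sigma)$ and $\Div W$ which contain derivatives of $\chi$ are bounded by $C(n,L)\gamma'((1+\varrho)/s+|Y|^2)$. So we can fix $\gamma'$ and $\chi$ such that
\begin{equation}\label{eq:step1}
\begin{aligned}
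-\Box(\chi\sigma)-Q(Z,Z)\preceq{}&-\chi\frac{n-\omega}{2s}+\frac{(1+5n\delta)\beta}s\\
&+\frac\gamma8\Big(\frac{1+\varrho}s+|Y|^2\Big)+C_1\frac\zeta s\,,
\end{aligned}
\end{equation}
with $C_1$ independent of $N$ and $\eta$. Here we used
\[
\frac{|E|}s\leq\frac{|E|\zeta}s+\frac{|E|H}{\eta\sqrt s}\preceq\frac{C\zeta}s\,.
\]

\emph{Step 2: the normalization.} Let dots denote derivatives with respect to $\log w$. Then $\dot g=1-\zeta-\eta w/(1+\eta w)\in[0,1]$ and $|\ddot g|\leq1$. Also $\Box\log w=|A|^2-|Y|^2-\frac1{2s}$ and $H^2-|A|^2=(\omega-1)|A|^2$. By \eqref{eq:Pi},
\begin{multline*}
\Box\Big(-\frac{n-1}2\log s+(\omega-1)g\Big)+|A|^2-H^2\\
=\frac{n-\omega}{2s}+(\omega-1)(1-\dot g)\Big(\frac1{2s}-|A|^2\Big)+\cR\,.
\end{multline*}
Where $\omega\geq1$, the middle term on the right can be positive only if $w^2\leq n/2$. Where $\omega<1$, it is at most $(1-\omega)_+|A|^2$, which is $\preceq0$ by Proposition \ref{prop:Poincare}(i). So the right hand side is
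\begin{equation}\label{eq:step2}
\preceq\frac{n-\omega}{2s}+\frac n{2s}\big(\zeta+\sqrt n\,\eta\big)\,.
\end{equation}

\emph{Step 3: the penalties.} By \eqref{eq:box} and the formula for $\Box\varrho$,
\begin{align*}
\Box(-\gamma\varrho)&\leq-\frac{\gamma\varrho}{2s}+\frac{2n\gamma}s+8\gamma|Y|^2\,,\\
\Box\Big(-N\log\Big(1+\frac\eta w\Big)\Big)&\leq-N\zeta\Big(\frac1{2s}-|A|^2\Big)\leq-\frac{N\zeta}{2s}+N\eta L^2\frac H{\sqrt s}\,.
\end{align*}
Add these to \eqref{eq:step1} and \eqref{eq:step2}, and note that $(1-\chi)(n-\omega)/2s\leq\gamma\varrho/8s$. The choice $N=2C_1+n$ removes the terms containing $\zeta$. For small $\eta$, the remaining terms containing $\eta$ add up to at most $\gamma(H^2+1/s)$. This proves \eqref{eq:kernel}.
\end{proof}

We now make the choice
\[
\psi:=G+(4-5\delta)\beta\log H+(1+6n\delta)\beta\log s+\psi_0\,.
\]

\begin{prop}[Monotonicity]\label{prop:monotone}
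There is a constant $K\geq1$ such that, for all sufficiently small $\varepsilon_0$ in Lemma \ref{lem:G},
\[
\frac d{dt}\int He^\psi\,d\mu\leq0\quad\text{for}\quad0<t<\min\{t_*,T\}\,.
\]
\end{prop}
\begin{proof}
By \eqref{eq:ddt}, \eqref{eq:box} and Lemma \ref{lem:G}, the derivative is at most $\int(\mathcal A-K\cN+\varepsilon_0|\cd G|^2)\,d\hat\mu$, where
\begin{align*}
\mathcal A:={}&-(1+\delta)\beta\frac\cD{f^2}+(4-5\delta)\beta(|A|^2-|Y|^2)-\frac{(1+6n\delta)\beta}s\\
&+\Box\psi_0+|A|^2-H^2-|Z|^2\,.
\end{align*}
Apply Proposition \ref{prop:Poincare}(iii) to the term $-\beta\cD/f^2$. The terms quadratic in $Z$ then add up to $-Q(Z,Z)-\beta\delta|Z|^2$. So \eqref{eq:kernel} gives
\begin{align*}
\mathcal A\preceq{}&-\beta\delta\Big(\frac\cD{f^2}+|A|^2+|Z|^2+\frac ns\Big)-(1-5\delta)\beta|Y|^2-\frac{\gamma\varrho}{4s}\\
&+(2n+9)\gamma\Big(H^2+|Y|^2+\frac1s\Big)\,.
\end{align*}
By the choice of $\gamma$, and since $H^2\leq n|A|^2$, the right hand side is at most $-\gamma\cE/4$. Hence $\int\mathcal A\,d\hat\mu\leq\int(-\gamma\cE/8+C_2\cN)\,d\hat\mu$. Moreover, $\cd G=Z-(4-5\delta)\beta Y-\cd\psi_0$, so $|\cd G|^2\leq C_3(\cE+\cN)$. Neither $C_2$ nor $C_3$ depends on $K$ or $\varepsilon_0$. It suffices to take $K=C_2+1$ and $\varepsilon_0\leq\gamma/8C_3$.
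\end{proof}

To pass to a pointwise bound, we use two consequences of Huisken's monotonicity formula \cite{Hu90}. First, hypothesis (1) persists for $t>0$, with $C(n)D$ in place of $D$. Second, if $\Phi\geq0$ and $(\pd_t-\Delta)\Phi\leq C\Phi$, then
\begin{equation}\label{eq:Huisken}
\Phi(x,t)\leq\frac{e^{C(t-t')}}{(4\pi(t-t'))^{n/2}}\int\Phi\,e^{-\frac{|X-X(x,t)|^2}{4(t-t')}}d\mu_{t'}\quad\text{for}\quad t'<t\,.
\end{equation}

Using Lemma \ref{lem:D}, fix $\alpha\in(0,1)$ such that $\beta\cD/f^2+\cN\geq3\alpha|Y|^2$. Then fix $\varepsilon_0$ as in Proposition \ref{prop:monotone}, with $2\varepsilon_0(N+3)^2\leq\alpha$. Let $(x_0,t_0)$ be a point at which $f>0$ and $t_0H^2\geq2$. Rescale so that $H(x_0,t_0)=1$, and set $t_*:=t_0+1$.

Let $X_0\in\R^{n+1}$ be arbitrary and put $\varphi:=\exp(-\gamma|X-X_0|^2/2t_0)$. The first variation of area and the area bounds give
\[
\frac d{dt}\int\varphi\,d\mu\leq-\frac12\int H^2\varphi\,d\mu+CDt_0^{\frac n2-1}.
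\]
So there is a time $t_1\in(0,t_0/2]$ at which $\int(1+t_0H^2)\varphi\,d\mu\leq CDt_0^{n/2}$. At this time, $t_0/2\leq s\leq2t_0$, $e^{-\gamma\varrho}\leq\varphi$ and $(\sqrt{t_0}H)^{1+(4-5\delta)\beta}\leq1+t_0H^2$. By \eqref{eq:psi0} and the upper bound for $G$,
\[
\int He^\psi d\mu_{t_1}\leq CD\,t_0^{(1+6n\delta)\beta-(4-5\delta)\beta/2}\leq CD\,t_0^{-(1-8n\delta)\beta}\,.
\]
Define
\[
F:=e^G(1+H^{-1})^{-N-2}(1+H)^{-\alpha}\,.
\]
Proposition \ref{prop:monotone} and \eqref{eq:psi0} now give, for all $X_0$ and all $t\in[t_0-1,t_0]$,
\begin{equation}\label{eq:L1}
\int Fe^{-\gamma|X-X_0|^2}d\mu_t\leq\mathcal I:=CD\,t_0^{-(1-8n\delta)\beta}\,.
\end{equation}

By \eqref{eq:box}, Lemma \ref{lem:G} and the choices of $\alpha$ and $\varepsilon_0$,
\[
\Box\log F\leq-2\alpha|Y|^2+\varepsilon_0|\cd G|^2+\frac{N+2-\alpha H}{1+H}|A|^2\leq-\alpha|Y|^2+|\cd\log F|^2+C\,.
\]
Hence, for $q:=1+1/\alpha$,
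\[
(\pd_t-\Delta)F^q=qF^q\big(\Box\log F+2Y\cdot\cd\log F-q|\cd\log F|^2\big)\leq CF^q\,.
\]
Let $\mathcal M$ be the maximum of $(t-t_0+1)^{n/2}F$ over $M^n\times[t_0-1,t_0]$, attained at time $t=t_0-1+\vartheta$. Applying \eqref{eq:Huisken} to $F^q$ with $t'=t-\vartheta/2$, and then \eqref{eq:L1}, we obtain
\[
(\vartheta^{-n/2}\mathcal M)^q\leq C\vartheta^{-n/2}(\vartheta^{-n/2}\mathcal M)^{q-1}\,\mathcal I\,.
\]
Thus $F(x_0,t_0)\leq\mathcal M\leq C\mathcal I$. Take logarithms, use the lower bound for $G$ and undo the scaling. This gives
\[
\frac{1+2\delta}f\geq(1-8n\delta)\log(tH^2)-C\log(2+D)
\]
wherever $f>0$ and $tH^2\geq2$. Since $\delta$ can be taken arbitrarily small, \eqref{eq:main} follows from \eqref{eq:gauge}.

The first two inequalities of \eqref{eq:three} restate \eqref{eq:main}. For the third, suppose that $B+\varepsilon\mathrm I\in\Lambda$. Then $B$ is a convex combination of matrices with eigenvalues $-\varepsilon$ ($m$ times) and $(1+m\varepsilon)/k$ ($k$ times). Each of these lies within $\sqrt m\,\varepsilon$ of $\Lambda$, and the distance to $\Lambda$ is a convex function. This proves Theorem \ref{thm:main}.\qed

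\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We use a gradient barrier of the type introduced by Friedman and McLeod \cite{FM85}; compare \cite{DK91}. Apart from $k=n-m$, $B$ and $b_i$, the notation of the last two sections is no longer in force.

Write $\R^{n+1}=\R^m\times\R^{k+1}$, and let $\rho$ and $r$ be the radial coordinates of the two factors. We consider $O(m)\times O(k+1)$-invariant hypersurfaces. A graph $r=r(\rho)$ has principal curvatures
\[
\frac1{r\sqrt{1+r_\rho^2}}\,,\qquad-\frac{r_\rho}{\rho\sqrt{1+r_\rho^2}}\,,\qquad-\frac{r_{\rho\rho}}{(1+r_\rho^2)^{3/2}}\,,
\]
with multiplicities $k$, $m-1$ and $1$.

Let $0<a\leq\varepsilon$, and let $\chi$ be a cut-off function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Take the profile
\[
r^2=(a^2+\varepsilon^2\rho^2)\chi+\varepsilon^2(1-\chi)\,,\qquad0\leq\rho\leq4\,.
\]
Close it with a quarter circle of radius $\varepsilon$, and smooth the junction, keeping the curvature of the profile there in $[-1,\varepsilon^{-1}+1]$. On the graph, $rr_\rho/\rho$ and $rr_{\rho\rho}$ are $O(\varepsilon^2)$. On the cap, up to errors $o(1)$, $\varepsilon A$ has $k$ eigenvalues $1$, one eigenvalue in $[0,1]$ and $m-1$ eigenvalues $0$. So $\dist(B,\Lambda)\to0$ as $\varepsilon\to0$, uniformly in $a$.

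The set $\Lambda\cap\{\tr=1\}$ is a compact subset of $\Gamma$. We can therefore fix $\varepsilon$ so that $A\in\Gamma$ and $b_1\geq-1/m$ for every $a$. Both conditions are preserved by the flow.

The initial hypersurfaces are embedded and, in $\{\rho\geq1/2\}$, smooth uniformly in $a$. By pseudolocality \cite{CY07}, an embedded solution which starts as a graph of bounded curvature in a ball keeps bounded curvature in a smaller ball for a definite time. So there is a time $t_*>0$, independent of $a$, up to which the solution, while it exists, has bounded curvature in $\{\rho\geq3/4\}$ and stays $C^1$-close there to its initial position. In particular, $r$ and $r_\rho$ stay between two positive constants at $\rho=1$.

On $\{\rho\leq1\}$, as long as the solution is a graph,
\[
r_t=\frac{r_{\rho\rho}}{1+r_\rho^2}+\frac{m-1}\rho r_\rho-\frac kr\,.
\]
Differentiating and applying the maximum principle gives
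\[
0\leq r_\rho\leq C\exp\int_0^t\frac{k\,dt'}{r(0,t')^2}\,.
\]
By interior estimates, the solution therefore remains a smooth graph on $\{\rho\leq1\}$ for $t<t_*$ as long as $r(0,t)$ stays bounded away from zero.

Set $v:=r^2/2$, $\xi:=v_\rho/\rho$ and $q:=r_\rho^2=v_\rho^2/2v$. Then $\xi$ is smooth and even in $\rho$, and
\begin{align*}
v_t&=\frac{1+v_{\rho\rho}}{1+q}+(m-1)\xi-k-1\,,\\
\xi_t&=\frac{\xi_{\rho\rho}+2\xi_\rho/\rho}{1+q}+(m-1)\frac{\xi_\rho}\rho+\frac\xi v\cdot\frac{(1+v_{\rho\rho})(q-v_{\rho\rho})}{(1+q)^2}\,.
\end{align*}
At $\rho=0$, the principal curvatures are $-\xi/r$ ($m$ times) and $1/r$ ($k$ times). They have the form stated in the theorem, with
\begin{equation}\label{eq:neck}
H=\frac{k-m\xi}r\,,\qquad u=\frac\xi{k-m\xi}\,.
\end{equation}
Since $u\leq1/m$, we have $0\leq\xi\leq k/2m$ and $v_t=m\xi-k\leq-k/2$ at $\rho=0$. Choose $a$ with $a^2<kt_*$. Then the maximal time satisfies $T\leq a^2/k<t_*$, and $v(0,t)\to0$ as $t\to T$.

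Let $\phi$ be a positive solution, on $(0,\sup v]$, of
\[
v\phi'=h(\phi):=\frac{\phi^2(1+\phi+\phi^2)}{k+2\phi}\,.
\]
It is increasing. We choose it so small that $2h\leq\phi$ and $h'\geq0$ throughout, and that $\xi>\phi(v)$ at $t=0$ and at $\rho=1$. We claim that $\xi>\phi(v)$ on $[0,1]\times[0,T)$.

Otherwise, consider a first point of equality. There $\xi_t\leq\phi'v_t$ and, since $v^2\phi''=hh'-h\geq-h$,
\[
\frac{v\xi_\rho}\rho\geq h\phi\,,\qquad v\xi_{\rho\rho}\geq hv_{\rho\rho}-2hq\,,\qquad v_{\rho\rho}=\phi+\frac{2h}\phi q\,.
\]
(At $\rho=0$, $\xi_\rho/\rho$ is read as $\xi_{\rho\rho}$.) The last identity and $2h\leq\phi$ give
\[
(1+v_{\rho\rho})(q-v_{\rho\rho})\geq-\phi(1+\phi)(1+q)\,.
\]
Substituting into the evolution equations yields
\[
0\geq v(\xi_t-\phi'v_t)\geq\frac{h\big(k+2\phi+(k-1)q\big)-\phi^2(1+\phi)}{1+q}\geq\frac{\phi^4}{1+q}\,,
\]
which is absurd. This proves the claim.

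Finally, $1/h(\phi)=k\phi^{-2}+(2-k)\phi^{-1}+O(1)$ as $\phi\to0$. Integrating the equation for $\phi$ gives
\[
\frac k{\phi(v)}=\log\frac1v+(k-2)\log\log\frac1v+O(1)\quad\text{as}\quad v\to0\,.
\]
By \eqref{eq:neck}, at $\rho=0$ we have $0<1/u\leq k/\xi<k/\phi(v)$ and $\log H^2=\log(1/v)+O(1)$. This proves Theorem \ref{thm:sharp}.\qed

\end{document}
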